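\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Hull}{Hull}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\di}{\partial_{\mathrm{i}}}
\newcommand{\cl}[1]{\overline{#1}}
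\newcommand{\qcc}{[\di\Cc]_{\Xc}}

\begin{document}

\title[Relative hyperbolicity in convex projective geometry]{A short proof of the structure theorem for relatively hyperbolic groups in convex real projective geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Islam and Zimmer characterized relative hyperbolicity of a naive convex co-compact group by the existence of a peripheral family of convex sets, and identified the Bowditch boundary with a quotient of the ideal boundary. We give a short proof of their theorem, with all of its conclusions. We take Hilbert neighborhoods in the closure of the domain, where they are compact as well as convex. One renormalization lemma then produces both the properly embedded simplices and the conical limit points, and a shadow argument shows that the parabolic points are bounded.
\end{abstract}

\maketitle

\section{Introduction}

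In its projective model, real hyperbolic space is a round ball whose geodesics are line segments and whose isometries are projective maps. The definition of a convex co-compact group therefore still makes sense when the ball is replaced by any \emph{properly convex domain} $\Omega \subset \Pb(V)$, that is, by a bounded convex open subset of an affine chart. Here $V$ is a finite-dimensional real vector space. Write $\Aut(\Omega)$ for the group of projective maps preserving $\Omega$. One calls $(\Omega,\Cc,\Gamma)$ a \emph{naive convex co-compact triple} if $\Cc$ is a non-empty closed convex subset of $\Omega$ and $\Gamma \leq \Aut(\Omega)$ is a discrete group which preserves $\Cc$ and acts co-compactly on it.

Islam and Zimmer~\cite{IZ23} described these triples when $\Gamma$ is hyperbolic relative to virtually Abelian subgroups of rank at least two. Weisman~\cite{Wei} allowed other peripheral subgroups, assuming that they and $\Gamma$ are convex co-compact in the stronger sense of Danciger--Gu\'eritaud--Kassel~\cite{DGK}. The general case is the main theorem of Islam--Zimmer~\cite{IZ}, a projective counterpart of results of Hruska--Kleiner and Hindawi--Hruska--Kleiner~\cite{HK} on $\mathrm{CAT}(0)$ spaces. Blayac--Viaggi~\cite{BV} proved a related result for manifolds with totally geodesic boundary. The purpose of this paper is to give a short proof of the general theorem.

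To state it we need some notation. Let $d$ be the Hilbert metric of $\Omega$. The \emph{ideal boundary} of a closed convex set $X \subset \Omega$ is $\di X := \cl{X} \cap \partial\Omega$. For $A \subset \cl\Omega$, let $\Hull(A) \subset \cl\Omega$ be the closed convex hull of $A$, and let $F_\Omega(A)$ be the union of the open faces of $\cl\Omega$ which meet $A$ (see Section~\ref{sec:prelim}). The \emph{limit set} $\Lc_\Omega(G)$ of a subgroup $G \leq \Aut(\Omega)$ consists of the points of $\partial\Omega$ at which the $G$-orbit of some point of $\Omega$ accumulates.

\begin{definition}\label{defn:family}
A \emph{peripheral family} of a naive convex co-compact triple $(\Omega,\Cc,\Gamma)$ is a $\Gamma$-invariant set $\Xc$ of closed unbounded convex subsets of $\Cc$ with the following two properties.
\begin{enumerate}
\item (Strong isolation.) For each $r>0$ there is $\ell(r)>0$ such that, for all distinct $X,Y \in \Xc$, the set of points of $\Omega$ within distance $r$ of both $X$ and $Y$ has diameter less than $\ell(r)$.
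\item There is $D>0$ such that each properly embedded simplex in $\Cc$ of dimension at least two lies within distance $D$ of a single element of $\Xc$.
\end{enumerate}
\end{definition}

\begin{definition}\label{defn:quotient}
Given a peripheral family $\Xc$ and $x,y \in \di\Cc$, write $x \sim y$ if $F_\Omega(x) = F_\Omega(y)$ or if $x,y \in F_\Omega(\di X)$ for some $X \in \Xc$. Let $\qcc$ be the quotient space $\di\Cc/{\sim}$.
\end{definition}

\begin{theorem}[Islam--Zimmer~\cite{IZ}]\label{thm:main}
Let $(\Omega,\Cc,\Gamma)$ be a naive convex co-compact triple.
\begin{enumerate}
\item If $\Gamma$ is relatively hyperbolic with respect to $\Pc = \{P_1,\dots,P_m\}$ and
$$
X_j := \Omega \cap \Hull\big(\Lc_\Omega(P_j) \cap \di\Cc\big),
$$
then $\Xc := \Gamma\cdot\{X_1,\dots,X_m\}$ is a peripheral family.
\item If $\Xc$ is a peripheral family, then the stabilizers of its elements form finitely many conjugacy classes, and $\Gamma$ is relatively hyperbolic with respect to any set $\Pc = \{P_1,\dots,P_m\}$ of representatives. In this case, let $X_j \in \Xc$ be the element with stabilizer $P_j$.
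\end{enumerate}
In both cases the following hold.
\begin{enumerate}[(a)]
\item $(\Cc,d)$ is relatively hyperbolic with respect to $\Xc = \Gamma\cdot\{X_1,\dots,X_m\}$.
\item The Bowditch boundary $\partial(\Gamma,\Pc)$ is $\Gamma$-equivariantly homeomorphic to $\qcc$.
\item $(\Omega,X_j,P_j)$ is a naive convex co-compact triple for every $j$.
\item For some $L>0$, every $x \in \di\Cc$ with $\diam_{F_\Omega(x)}(F_\Omega(x) \cap \di\Cc) \geq L$ lies in $F_\Omega(\di X)$ for some $X \in \Xc$.
\item For some $R>0$, all $X \in \Xc$ and $x \in \di X$ satisfy
$$
d^{\mathrm{Haus}}_{F_\Omega(x)}\big(F_\Omega(x) \cap \di X,\ F_\Omega(x) \cap \di\Cc\big) \leq R.
$$
\end{enumerate}
\end{theorem}

\begin{remark}
Statements (1) and (2) are the two directions of the equivalence in~\cite{IZ}. As there, peripheral subgroups are infinite and $m=0$ is allowed. The diameter in (d) and the Hausdorff distance in (e) refer to the Hilbert metric of the face.
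\end{remark}

\subsection{Outline of the paper and proofs}

We use the same two general inputs as~\cite{IZ}: Yaman's dynamical criterion, and Dru\c{t}u and Sapir's basic properties of relatively hyperbolic spaces. They are stated in Section~\ref{sec:relhyp}. From projective geometry we assume only elementary convexity and the classical properties of the Hilbert metric. The plan of applying Yaman's criterion to a boundary quotient comes from~\cite{Wei,IZ} and from earlier work of Choi discussed in~\cite[Section 1]{IZ}. Three changes shorten its execution.

\begin{enumerate}
\item \emph{Neighborhoods are taken in $\cl\Omega$.} In Section~\ref{sec:prelim} we extend $d$ to $\cl\Omega$. The condition $d \leq r$ becomes a pair of linear inequalities, so closed neighborhoods of convex sets are compact and convex. This replaces the Hausdorff distance estimates for segments and polytopes in~\cite{IZ}. It also gives the convergence property directly, with no analysis of limits of automorphisms in $\Pb(\End(V))$.
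\item \emph{Simplices and conical points have a common source.} Lemma~\ref{lem:renorm} says that rays whose endpoints are far from $\Xc$ can be translated so that their limit is not close to any one element of $\Xc$. One application controls all segments in $\di\Cc$, which gives (d), (e) and the Hausdorff property of $\qcc$. A second gives the conical limit points. These are separate developments in~\cite[Sections 4, 5 and 8]{IZ}.
\item \emph{No closest point projection is needed.} In~\cite[Section 7]{IZ}, parabolic points are shown to be bounded by extending a set-valued projection to the ideal boundary. We use instead the shadow, seen from $X$, of a compact set at constant distance from $X$ (Lemma~\ref{lem:parabolic}).
\end{enumerate}

Section~\ref{sec:families} studies peripheral families, Section~\ref{sec:subgroups} constructs them from peripheral subgroups, and Section~\ref{sec:dynamics} treats the action on $\qcc$. Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}, including the case where $\qcc$ is finite and Yaman's theorem does not apply.

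Several ingredients are borrowed. The order description of the Hilbert metric is due to Birkhoff~\cite{Bir}, and convexity of neighborhoods inside $\Omega$ goes back to Busemann~\cite{Bus}. The extension of $d$ to $\cl\Omega$ and its semicontinuity are used by Blayac~\cite[Section 2.3]{Bla}. Obtaining a properly embedded triangle as a limit of translates is a familiar device~\cite{Ben,DGK,IZ}, and the overlapping segments in Lemma~\ref{lem:renorm} come from~\cite{IZ}. The shadow argument imitates the usual one for horospheres. Lemmas~\ref{lem:disjoint} and~\ref{lem:finite} are standard (see~\cite{HK,IZ}), and Section~\ref{sec:subgroups} is a shortened form of~\cite[Section 6]{IZ}.

\section{Preliminaries}\label{sec:prelim}

Throughout the paper, fix a naive convex co-compact triple $(\Omega,\Cc,\Gamma)$ and a base point $o \in \Cc$. Closures are taken in $\Pb(V)$, so $\cl\Cc = \Cc \sqcup \di\Cc$.

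\subsection{Segments and faces}

Segments and convex hulls are taken in an affine chart containing $\cl\Omega$. The segment $[x,y]$ depends continuously on $x,y \in \cl\Omega$, and $[x,y) \subset \Omega$ whenever $x \in \Omega$. The \emph{open face} $F_\Omega(x)$ of $x \in \cl\Omega$ is the union of $\{x\}$ and all open segments in $\cl\Omega$ through $x$. The open faces partition $\cl\Omega$, one of them is $\Omega$, and each is a properly convex domain in its span.

\subsection{The Hilbert metric on the closure}

Let $V^+ \subset V$ be one of the two closed convex cones over $\cl\Omega$, and write $v \leq w$ when $w-v \in V^+$. A \emph{lift} of a point of $\cl\Omega$ is a non-zero vector in $V^+$ representing it.

The line through two distinct points $x,y \in \cl\Omega$ meets $\cl\Omega$ in a segment. Choose lifts $v_+,v_-$ of the endpoints of this segment and parametrize it by
\begin{equation}\label{eq:chord}
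t \longmapsto [e^{t}v_+ + e^{-t}v_-], \qquad t \in [-\infty,\infty].
\end{equation}
If $x$ and $y$ have parameters $s$ and $t$, set $d(x,y) := |s-t| \in (0,\infty]$. Also set $d(x,x) := 0$. Then $d(x,y)$ is finite exactly when $F_\Omega(x) = F_\Omega(y)$, and on each open face $d$ is the Hilbert metric of that face. In particular, $d$ satisfies the triangle inequality on $\cl\Omega$.

Classically, $(\Omega,d)$ is a proper metric space with the usual topology, segments are geodesics, and $\Aut(\Omega)$ acts properly by isometries. So, by the \v{S}varc--Milnor lemma, $\Gamma$ is finitely generated and $g \mapsto go$ is a quasi-isometry $\Gamma \to \Cc$.

For $A \subset \cl\Cc$ and $0 \leq r<\infty$, define
$$
N_r(A) := \{x \in \cl\Cc : d(x,y) \leq r \text{ for some } y \in \cl A\}.
$$
Since $\Omega$ is at infinite distance from $\partial\Omega$, for $x,y \in \di\Cc$ we have
\begin{equation}\label{eq:ray}
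x \in N_r([o,y]) \iff d(x,y) \leq r.
\end{equation}

\begin{lemma}\label{lem:nbhd}
The set $\{(x,y) \in \cl\Omega \times \cl\Omega : d(x,y) \leq r\}$ is closed. The set $N_r(A)$ is compact, and it is convex if $A$ is convex.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:order}
d(x,y) \leq r \iff x,y \text{ have lifts } v,w \text{ with } v \leq w \leq e^{2r}v.
\end{equation}
We may assume that $x \neq y$, with parameters $s,t$ as above. On the span of $v_+$ and $v_-$ the order is coordinatewise. If $s$ or $t$ is infinite, then both sides of~\eqref{eq:order} fail. Otherwise, up to a common scalar, $v = e^{s}v_+ + e^{-s}v_-$ and $w = e^{c}(e^{t}v_+ + e^{-t}v_-)$. The inequalities become $0 \leq c \pm (t-s) \leq 2r$, and these have a solution $c$ exactly when $|t-s| \leq r$. This proves~\eqref{eq:order}.

The pairs $(v,w) \in V^+ \times V^+$ with $v \leq w \leq e^{2r}v$ form a closed convex cone, in which $v = 0$ if and only if $w=0$. The set $\{d \leq r\}$ is a continuous image of the unit sphere of this cone, so it is compact. Hence $N_r(A)$ is compact. Convexity of the cone shows that if $d(x_1,y_1) \leq r$ and $d(x_2,y_2) \leq r$, then each point of $[x_1,x_2]$ is within $r$ of a point of $[y_1,y_2]$. This gives the last assertion.
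\end{proof}

We will use the compactness and convexity of $N_r(A)$ without further reference.

\subsection{Simplices}

A \emph{$k$-dimensional simplex} is a set of the form
$$
S = \{[e^{t_0}v_0 + \dots + e^{t_k}v_k] : t \in \Rb^{k+1}\},
$$
where $v_0,\dots,v_k$ are linearly independent. It is \emph{properly embedded} in $\Cc$ if $S \subset \Cc$ and $\cl S \setminus S \subset \partial\Omega$. In that case $d$ restricts to the Hilbert metric of $S$. By~\eqref{eq:order}, applied to $S$, the coordinates $t$ then identify $(S,d)$ with $\Rb^{k+1}/\Rb(1,\dots,1)$, normed by $\frac12(\max_i t_i - \min_i t_i)$. So $(S,d)$ is bi-Lipschitz to $\Rb^k$, with a constant depending only on $k$.

\section{Background on relative hyperbolicity}\label{sec:relhyp}

\subsection{Metric properties}

Following~\cite{DS}, a complete geodesic space is \emph{relatively hyperbolic} with respect to a collection of subsets if it is asymptotically tree-graded with respect to that collection. For a finitely generated group and a finite set of subgroups, this is required of a Cayley graph and the left cosets. The latter notion agrees with that of Bowditch~\cite{Bow}; see~\cite{DS,Hru}. We need only the following properties.

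\begin{theorem}[Dru\c{t}u--Sapir]\label{thm:DS}
Let $E$ be relatively hyperbolic with respect to $\Ac$.
\begin{enumerate}
\item \textup{\cite[Theorem 5.1]{DS}} Let $f \colon E \to E'$ be a quasi-isometry to a complete geodesic space. If the sets $A' \subset E'$, for $A \in \Ac$, are at uniformly bounded Hausdorff distance from the sets $f(A)$, then $E'$ is relatively hyperbolic with respect to $\{A' : A \in \Ac\}$.
\item \textup{\cite[Theorem 4.1]{DS}} The $r$-neighborhoods of two distinct elements of $\Ac$ intersect in a set whose diameter is bounded in terms of $r$.
\item \textup{\cite[Lemma 4.15]{DS}} For each $r$ there is $r'$ such that a geodesic with endpoints within $r$ of some $A \in \Ac$ stays within $r'$ of $A$.
\item \textup{\cite[Corollary 5.8]{DS}} For $k \geq 2$, the image of a quasi-isometric embedding $\Rb^k \to E$ lies within bounded distance of some $A \in \Ac$. The bound depends only on $k$ and the constants of the embedding.
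\end{enumerate}
\end{theorem}

\subsection{Yaman's theorem}

An action of a group $G$ on a compact metrizable space $M$ is a \emph{convergence action} if every sequence of distinct elements has a subsequence $g_n$ for which there are $\beta,\gamma \in M$ with $g_n \to \beta$ locally uniformly on $M \setminus \{\gamma\}$. A point $\xi \in M$ is then
\begin{itemize}
\item \emph{conical} if there are $g_n \in G$ and $\alpha \neq \beta$ in $M$ such that $g_n\xi \to \alpha$ and $g_n \to \beta$ locally uniformly on $M \setminus \{\xi\}$;
\item \emph{parabolic} if $\Stab_G(\xi)$ is infinite and its elements of infinite order fix no other point;
\item \emph{bounded parabolic} if it is parabolic and $\Stab_G(\xi)$ acts co-compactly on $M \setminus \{\xi\}$.
\end{itemize}

\begin{theorem}[{Yaman~\cite[Theorem 0.1]{Yam}}]\label{thm:yaman}
Consider a convergence action of a finitely generated group $G$ on a non-empty perfect compact metrizable space $M$. Let $\xi_1,\dots,\xi_m$ be bounded parabolic points in distinct orbits, with finitely generated stabilizers $P_1,\dots,P_m$. If every point outside these orbits is conical, then $G$ is relatively hyperbolic with respect to $\{P_1,\dots,P_m\}$, and $M$ is equivariantly homeomorphic to the Bowditch boundary.
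\end{theorem}

In this formulation the orbits of the $\xi_j$ contain all the parabolic points, because a conical point is never parabolic~\cite[Theorem 3A]{Tuk}.

\section{The geometry of peripheral families}\label{sec:families}

In this section $\Xc$ is a peripheral family, $\ell$ and $D$ are as in Definition~\ref{defn:family}, and $X,Y$ denote elements of $\Xc$. Put
$$
\xi_X := F_\Omega(\di X) \cap \di\Cc = \bigcup_{r \geq 0} N_r(X) \cap \partial\Omega.
$$
This is the set of points of $\di\Cc$ at finite distance from $\cl X$. It is non-empty because $X$ is unbounded.

\begin{theorem}\label{thm:families}\
\begin{enumerate}
\item The sets $\xi_X$ are pairwise disjoint.
\item A bounded subset of $\Cc$ meets only finitely many elements of $\Xc$. There are finitely many $\Gamma$-orbits in $\Xc$, each $\Stab_\Gamma(X)$ acts co-compactly on $X$, and distinct elements of $\Xc$ have distinct stabilizers.
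\item There is $R>0$ such that every segment $[u,v] \subset \di\Cc$ with $d(u,v) > R$ lies in some $N_R(X)$.
\item For this $R$ and every $X$, we have $\xi_X = N_R(X) \cap \partial\Omega$.
\end{enumerate}
\end{theorem}

Note that (3) includes the case $d(u,v) = \infty$. We prove the four parts in order.

\begin{lemma}\label{lem:disjoint}
Part (1) holds.
\end{lemma}

\begin{proof}
Let $x \in \xi_X \cap \xi_Y$. For large $r$, the convex set $N_r(X) \cap N_r(Y)$ contains $o$ and $x$, and hence the unbounded ray $[o,x)$. So $X = Y$.
\end{proof}

\begin{lemma}\label{lem:finite}
Part (2) holds.
\end{lemma}

\begin{proof}
Suppose that pairwise distinct $X_n \in \Xc$ contain points $p_n$ which form a bounded sequence. Since $X_n$ is convex and unbounded, it contains a point $q_n$ with $d(p_n,q_n) = \ell(1)$. Along a subsequence, $p_n$ and $q_n$ converge in $\Cc$. Then $p_n,q_n \in N_1(X_k)$ for some $k \neq n$, contrary to strong isolation.

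Choose a compact set $K \subset \Cc$ with $\Gamma K = \Cc$. Every orbit in $\Xc$ has an element meeting $K$, so there are finitely many orbits. Let $h_1X,\dots,h_kX$ be the translates of $X$ which meet $K$. Given $p \in X$, choose $g \in \Gamma$ with $gp \in K$. Then $gX = h_iX$ for some $i$, and $h_i^{-1}g \in \Stab_\Gamma(X)$ moves $p$ into the compact set $X \cap \bigcup_j h_j^{-1}K$. This proves co-compactness. Consequently, if $X$ and $Y$ have the same stabilizer, then they are at finite Hausdorff distance, and strong isolation gives $X=Y$.
\end{proof}

The next lemma is used for part (3), and again in Section~\ref{sec:dynamics}.

\begin{lemma}[Renormalization]\label{lem:renorm}
Let $r \geq 0$. For each $n$, let $x_n \in \di\Cc$ be a point which lies in no $N_{r+1}(X)$, and let $U_n$ be a neighborhood of $x_n$ in $\cl\Cc$. Then there are $p_n \in [o,x_n) \cap U_n$ and $g_n \in \Gamma$ such that, along a subsequence,
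$$
g_nx_n \to a, \qquad g_no \to b, \qquad g_np_n \to p \in [a,b] \cap \Omega,
$$
and $[a,b]$ is contained in no $N_r(X)$.
\end{lemma}

\begin{proof}
Put $\lambda = \ell(r+1)$. Fix $n$, and let $z_k \in [o,x_n)$ be the point at distance $k\lambda$ from $o$. Suppose that, for every large $k$, the segment $[z_k,z_{k+2}]$ lies in some $N_{r+1}(X_k)$. Consecutive segments overlap in length $\lambda$, so $X_k$ is eventually equal to a fixed $X$. Then $x_n = \lim_k z_k \in N_{r+1}(X)$, which is excluded. Hence there are $p_n,q_n \in [o,x_n) \cap U_n$, at distance $2\lambda$, such that no $N_{r+1}(X)$ contains both.

Choose $g_n \in \Gamma$ so that $g_np_n$ is bounded. Pass to a subsequence along which the three limits exist and $g_nq_n \to q \in [a,b] \cap \Omega$. If $[a,b] \subset N_r(X)$, then $p_n,q_n \in N_{r+1}(g_n^{-1}X)$ for large $n$, a contradiction.
\end{proof}

\begin{lemma}
Part (3) holds.
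\end{lemma}

\begin{proof}
We claim that there is $\delta \geq D+1$ with the following property: if $x \in [u,v] \subset \di\Cc$ is at distance at least $\delta$ from both $u$ and $v$, then $x$ lies in some $N_{D+1}(X)$.

If not, there are points $x_n \in [u_n,v_n] \subset \di\Cc$ which lie in no $N_{D+1}(X)$ and are at distance greater than $n$ from $u_n$ and $v_n$. By~\eqref{eq:ray},
$$
U_n := \cl\Cc \setminus N_n\big([o,u_n] \cup [o,v_n]\big)
$$
is a neighborhood of $x_n$. Apply Lemma~\ref{lem:renorm} with $r = D$. We may assume that also $g_nu_n \to u_\infty$ and $g_nv_n \to v_\infty$. Then $T := \Hull\{b,u_\infty,v_\infty\} \subset \cl\Cc$ contains $[a,b]$.

The three sides of $T$ lie in $\partial\Omega$. Indeed, $[u_\infty,v_\infty]$ is a limit of segments in $\partial\Omega$, and the other two sides are limits of segments at distance greater than $n$ from the points $g_np_n \to p \in \Omega$. As $T$ contains $p$, it is not the union of its sides, so it is a non-degenerate triangle. Each point of its relative interior $S$ lies on $[p,w)$ for some $w \in T$, and hence in $\Omega$. Thus $S$ is a properly embedded simplex in $\Cc$, and $[a,b] \subset \cl S \subset N_D(X)$ for some $X$. This contradicts Lemma~\ref{lem:renorm} and proves the claim.

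Set $R := 2\delta$, and let $[u,v] \subset \di\Cc$ satisfy $d(u,v) > R$. Let $J$ be the set of points of $(u,v)$ at distance at least $\delta$ from both endpoints. The parametrization~\eqref{eq:chord} shows that every point of $(u,v)$ is within $\delta$ of a point of $J$. By the claim, each point of $J$ lies in some $N_{D+1}(X)$. Since $J$ lies in a single face, part (1) shows that $X$ is the same for all of them. So $(u,v) \subset N_{D+1+\delta}(X) \subset N_R(X)$, and taking closures finishes the proof.
\end{proof}

\begin{lemma}
Part (4) holds.
\end{lemma}

\begin{proof}
Given $y \in \xi_X$, choose $x \in \di X \cap F_\Omega(y)$. Then $[x,y] \subset \di\Cc$. By part (3), either $d(x,y) \leq R$ or $[x,y] \subset N_R(Y)$ for some $Y$, and in the second case $Y = X$ by part (1). Either way $y \in N_R(X)$. The other inclusion is immediate.
\end{proof}

\section{Convex hulls of peripheral subgroups}\label{sec:subgroups}

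\begin{proposition}\label{prop:subgroups}
Let $\Gamma$ be relatively hyperbolic with respect to $\{P_1,\dots,P_m\}$.
\begin{enumerate}
\item Let $Z_1,\dots,Z_m \subset \Cc$ be such that each $(\Omega,Z_j,P_j)$ is a naive convex co-compact triple, and put $\Zc := \Gamma\cdot\{Z_1,\dots,Z_m\}$. Then $(\Cc,d)$ is relatively hyperbolic with respect to $\Zc$, and $\Zc$ is a peripheral family. The $Z_j$ lie in distinct orbits, and $\Stab_\Gamma(Z_j) = P_j$.
\item The sets $X_j := \Omega \cap \Hull(\Lc_\Omega(P_j) \cap \di\Cc)$ satisfy the hypothesis of (1).
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The orbit map sends each coset $gP_j$ to within uniformly bounded Hausdorff distance of $gZ_j$. So Theorem~\ref{thm:DS}(1) gives the first assertion. The $Z_j$ are unbounded because the $P_j$ are infinite. Theorem~\ref{thm:DS}(2), applied in the Cayley graph, therefore shows that distinct cosets give distinct sets $gZ_j$, and that $\Zc$ is strongly isolated. The former fact gives the statements about orbits and stabilizers. Finally, properly embedded simplices are uniformly bi-Lipschitz to Euclidean spaces, so Theorem~\ref{thm:DS}(4) gives condition (2) of Definition~\ref{defn:family}.

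(2) By Theorem~\ref{thm:DS}(1), $(\Cc,d)$ is relatively hyperbolic with respect to the sets $gP_jo$. By Carath\'eodory's theorem, each convex combination of points of $P_jo$ is a convex combination of at most $\dim V$ of them. Applying Theorem~\ref{thm:DS}(3) at most $\dim V$ times shows that $Y_j := \Omega \cap \Hull(P_jo)$ lies within bounded distance of $P_jo$. So (1) applies to the $Y_j$. Let $R$ be the constant given by Theorem~\ref{thm:families} for the peripheral family $\Gamma\cdot\{Y_1,\dots,Y_m\}$.

Let $x \in \Lc_\Omega(P_j) \cap \di\Cc$, say $x = \lim h_np$ with $h_n \in P_j$ and $p \in \Omega$. By Lemma~\ref{lem:nbhd}, any accumulation point of $h_no$ is within $d(o,p)$ of $x$. Hence $x \in \xi_{Y_j} \subset N_R(Y_j)$. Taking closed convex hulls gives $X_j \subset N_R(Y_j)$, so $P_j$ acts co-compactly on the closed convex set $X_j \subset \Cc$.

To see that $X_j$ is non-empty, choose $h_n \in P_j$ with $d(o,h_no) \to \infty$. The Hilbert midpoints of the segments $[o,h_no]$ lie in $Y_j$, so they can be moved into a fixed compact subset of $\Cc$ by elements of $P_j$. A subsequence of the translated segments converges to a segment which meets $\Omega$ and has both endpoints in $\Lc_\Omega(P_j) \cap \di\Cc$.
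\end{proof}

\section{The action on the boundary quotient}\label{sec:dynamics}

Let $\Xc$ be a peripheral family, and let $R$ be as in Theorem~\ref{thm:families}. By part (1) of that theorem, $\sim$ is an equivalence relation and the sets $\xi_X$ are distinct equivalence classes. We regard them as points of $M := \qcc$, so that $\Stab_\Gamma(\xi_X) = \Stab_\Gamma(X)$. Write $[x] \in M$ for the class of $x$. Parts (3) and (4) show that, for $x,y \in \di\Cc$,
\begin{equation}\label{eq:sim}
x \sim y \iff [x,y] \subset \partial\Omega \ \text{ or } \ [x,y] \subset N_R(X) \text{ for some } X \in \Xc.
\end{equation}
We now check the hypotheses of Theorem~\ref{thm:yaman}.

\begin{lemma}\label{lem:metrizable}
$M$ is compact and metrizable.
\end{lemma}

\begin{proof}
The quotient of a compact metrizable space by a closed equivalence relation is Hausdorff, and hence metrizable~\cite[Corollary 23.2]{Wil}. So let $x_n \sim y_n$ with $x_n \to x$ and $y_n \to y$. We must show that $x \sim y$, and by~\eqref{eq:sim} we may assume that $[x,y]$ meets $\Omega$. For large $n$, the segment $[x_n,y_n]$ then meets a fixed bounded subset of $\Cc$, and it lies in some $N_R(X_n)$ by~\eqref{eq:sim}. By Theorem~\ref{thm:families}(2), some $X$ occurs infinitely often among the $X_n$. Hence $[x,y] \subset N_R(X)$.
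\end{proof}

\begin{lemma}\label{lem:convergence}
If $g_n \in \Gamma$, $g_no \to b \in \di\Cc$ and $g_n^{-1}o \to c \in \di\Cc$, then $g_n \to [b]$ locally uniformly on $M \setminus \{[c]\}$. In particular, the action of $\Gamma$ on $M$ is a convergence action.
\end{lemma}

\begin{proof}
By compactness it suffices to prove the following along any subsequence: if $z_n \to z \not\sim c$ in $\di\Cc$ and $g_nz_n \to w$, then $w \sim b$.

By~\eqref{eq:sim}, the segment $[c,z]$ meets $\Omega$. So the segments $[g_n^{-1}o,z_n]$ pass within a fixed distance $r$ of $o$. Applying $g_n$, we see that $[o,g_nz_n]$ passes within $r$ of $g_no$. In the limit $b \in N_r([o,w])$ by Lemma~\ref{lem:nbhd}, so $d(b,w) \leq r$ by~\eqref{eq:ray}. Thus $w \sim b$.

The last assertion follows because $\Gamma$ acts properly on $\Cc$.
\end{proof}

\begin{lemma}\label{lem:conical}
If $x \in \di\Cc$ lies in no $\xi_X$, then $[x]$ is conical.
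\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:renorm} with $r = R$, $x_n = x$ and $U_n = \cl\Cc \setminus N_n(\{o\})$. Since $d(g_no,g_np_n) > n$, the limit $b$ lies in $\di\Cc$, and we may assume that $g_n^{-1}o \to c \in \di\Cc$. The segment $[a,b]$ meets $\Omega$ and lies in no $N_R(X)$, so $[a] \neq [b]$ by~\eqref{eq:sim}. By Lemma~\ref{lem:convergence}, $g_n \to [b]$ locally uniformly on $M \setminus \{[c]\}$. Since $g_n[x] \to [a]$, we must have $[c] = [x]$, and so $[x]$ is conical.
\end{proof}

\begin{lemma}\label{lem:parabolic}
Each $\xi_X$ is a bounded parabolic point. Moreover, $g_n\eta \to \xi_X$ for every $\eta \in M$ and every sequence of distinct elements $g_n \in \Stab_\Gamma(X)$.
\end{lemma}

\begin{proof}
The group $P := \Stab_\Gamma(X)$ is infinite, since it acts co-compactly on the unbounded set $X$. The orbit $Po$ lies in $N_r(X)$ for $r = d(o,X)$, so all of its accumulation points lie in $\xi_X$. Lemma~\ref{lem:convergence} now gives the second assertion. Applying it to the powers of an element of infinite order shows that $\xi_X$ is parabolic.

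The closed $P$-invariant set $\Sigma := \{p \in \Cc : d(p,X) = R+1\}$ lies within bounded distance of $X$. So $\Sigma = PK$ for some compact $K \subset \Sigma$. Consider the shadow
$$
Q := \{y \in \di\Cc : [x,y] \text{ meets } K \text{ for some } x \in \cl X\}.
$$
It is compact because $K$ and $\cl X$ are compact. It is disjoint from $\xi_X$ because the convex set $N_R(X)$ contains $\cl X \cup \xi_X$ and misses $K$. If $y \in \di\Cc \setminus \xi_X$, then $y$ is outside the closed set $N_{R+1}(X)$. A ray from a point of $X$ to $y$ must therefore cross $\Sigma$, and so $y \in PQ$. Thus the image of $Q$ is a compact subset of $M \setminus \{\xi_X\}$ whose $P$-translates cover $M \setminus \{\xi_X\}$.
\end{proof}

\begin{lemma}\label{lem:perfect}
If $M$ has at least three points, then it is perfect.
\end{lemma}

\begin{proof}
Given $x \in \di\Cc$, choose $g_n \in \Gamma$ so that $g_no$ stays within bounded distance of a sequence in $\Cc$ converging to $x$. Along a subsequence, $g_no \to b \in F_\Omega(x)$ by Lemma~\ref{lem:nbhd}, and $g_n^{-1}o \to c \in \di\Cc$. Take distinct $\eta,\eta' \in M \setminus \{[c]\}$. By Lemma~\ref{lem:convergence}, the distinct points $g_n\eta$ and $g_n\eta'$ both converge to $[b] = [x]$. So $[x]$ is not isolated.
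\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\noindent\textbf{Statement (2) and part (b).}
Let $\Xc$ be a peripheral family. By Theorem~\ref{thm:families}(2), the map $X \mapsto \Stab_\Gamma(X)$ induces a bijection from the finitely many orbits in $\Xc$ to the conjugacy classes of stabilizers. So $X_1,\dots,X_m$ represent the orbits. Each $P_j$ acts co-compactly on $X_j$, and is therefore finitely generated by the \v{S}varc--Milnor lemma. If $M = \qcc$ has at least three points, then Lemmas~\ref{lem:metrizable}--\ref{lem:perfect} and Theorem~\ref{thm:yaman} give (2) and (b).

If $M$ has at most two points, there are three cases.
\begin{itemize}
\item \emph{$M$ is empty.} Then $\Cc$ is compact, $\Gamma$ is finite, and $\Xc$, $\Pc$ and $\partial(\Gamma,\Pc)$ are empty.
\item \emph{$\Xc$ contains some $X$.} The stabilizer of $X$ preserves the finite set $M \setminus \{\xi_X\}$, so this set is empty by the second assertion of Lemma~\ref{lem:parabolic}. Hence $\Xc = \{X\}$ and $\Pc = \{\Gamma\}$. The group $\Gamma$ is hyperbolic relative to itself, and the Bowditch boundary is a point.
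\item \emph{$\Xc$ is empty and $M$ is not.} Then $M$ has a conical point, so $M = \{[a],[b]\}$ with $a \not\sim b$, and $(a,b) \subset \Cc$. By Theorem~\ref{thm:families}(3), both classes have diameter at most $R$. So the convex set $N_R([a,b])$ contains $\di\Cc$, and hence every $\Gamma$-translate of the line $(a,b)$. By co-compactness, $\Cc$ lies within bounded distance of this line. Thus $\Gamma$ is hyperbolic, and its two boundary points are represented by $[o,a)$ and $[o,b)$. By Lemma~\ref{lem:nbhd}, rays in $\Cc$ with endpoints in the same face are at finite Hausdorff distance. So the resulting bijection $M \to \partial\Gamma$ is equivariant.
\end{itemize}

\medskip
\noindent\textbf{The remaining parts.}
We stay in the setting of (2). Part (c) is contained in Theorem~\ref{thm:families}(2), and then (a) follows from Proposition~\ref{prop:subgroups}(1). Let $R$ be as in Theorem~\ref{thm:families}.

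For (d), take $L := R+1$. If $F_\Omega(x) \cap \di\Cc$ has diameter at least $L$, then it contains a segment of length greater than $R$. By Theorem~\ref{thm:families}(3) this segment lies in some $\xi_X$, so $x \in F_\Omega(\di X)$.

For (e), let $x \in \di X$. By Theorem~\ref{thm:families}(4), each point of $F_\Omega(x) \cap \di\Cc$ is within $R$ of a point of $\cl X$, which necessarily lies in $F_\Omega(x) \cap \di X$. Since $\di X \subset \di\Cc$, this proves (e).

\medskip
\noindent\textbf{Statement (1).}
Let $\Gamma$ be relatively hyperbolic with respect to $\Pc$. By Proposition~\ref{prop:subgroups}, $\Xc = \Gamma\cdot\{X_1,\dots,X_m\}$ is a peripheral family, the $X_j$ represent its orbits, and $\Stab_\Gamma(X_j) = P_j$. This proves (1). It also shows that $\Xc$ and $\Pc$ are related as in (2), so (a)--(e) hold for them as well. \qed

\end{document}
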